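\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Ln}{\mathcal{L}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\begin{document}

\title{\textbf{On the energy of projective curves and the ground states of the classical $W_n$-algebra}}
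\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the energy of nondegenerate curves with prescribed monodromy in real projective space, that is, the Hamiltonian of the classical $W_n$-algebra on its symplectic leaves. After a short review, we write the Euler-Lagrange equations and determine all the local minima, for every $n$. They are the constant coefficient operators whose exponents split into centred strings and into pairs of strings displaced by less than $1/2$. The main step is a reduction of the dimension, by which we prove that each local minimum is the unique global minimum on its leaf. This extends to all $n$ the known description of the ground states on the coadjoint orbits of the Virasoro group. We also obtain sharp inequalities for closed convex curves in $\RP^{n-1}$, which for $n=2$ prove a conjecture of Tabachnikov.
\end{abstract}

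\section{Introduction}

The projective geometry of parametrized curves is closely tied to integrable systems and to conformal field theory. A nondegenerate curve in $\RP^{n-1}$ with periodic invariants is described by a differential operator
\begin{equation}\label{op}
L=\partial^n+u_1\partial^{n-1}+u_2\partial^{n-2}+\dots+u_n,
\qquad u_j\in C^\infty(\R/2\pi\Z,\R).
\end{equation}
The space $\Ln_n$ of these operators carries the Adler-Gelfand-Dickey bracket, and the operators with $u_1=0$ form the phase space of the classical $W_n$-algebra. By a theorem of Ovsienko and Khesin \cite{OK}, the symplectic leaves correspond to the homotopy classes of nondegenerate curves with a given monodromy. Translations in the parameter are generated by the \textbf{energy}
\begin{equation}\label{energy}
E(L)=\av{\tfrac12u_1^2-u_2},\qquad \av{f}=\frac1{2\pi}\int_0^{2\pi}f\,\di t .
\end{equation}
This paper answers the following question: on which leaves does the energy have a minimum, and where is it attained? These leaves are the classical counterparts of highest weight representations.

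For $n=2$ the leaves are the coadjoint orbits of the Virasoro group. Their energy was studied by Witten \cite{Wi}, and the complete answer is in Balog, Feh\'er and Palla \cite{BFP}. On the orbit of the vacuum $\partial^2+\frac14$ it amounts to the Average Lemma of R.~Schwartz \cite{Sc}, which is closely related to the Blaschke-Santal\'o inequality, see \cite{Ta}. For $n\ge3$ the bracket is nonlinear and the leaves are no longer coadjoint orbits. Bajnok and N\'ogr\'adi \cite{BN} formulated the question for $W_n$, calling the stable minima classical highest weight states, and worked out the cases $n=2,3$. On the quantum side, restrictions on unitary highest weight representations were obtained in \cite{AC} and, for $n=3$, in \cite{CTW}. To our knowledge, no classification of the minima was available for $n\ge4$, and for $n\ge3$ it was not known whether the vacuum minimizes the energy on its whole leaf.

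To state the result, set
\[
S_k(z)=\prod_{j=1}^k\Big(z-i\big(j-\tfrac{k+1}2\big)\Big),\qquad k\ge1,
\]
and call \textbf{blocks} the real polynomials
\begin{equation}\label{blocks}
S_k(z-a),\qquad\qquad S_k(z-a-i\alpha)\,S_k(z-a+i\alpha),
\end{equation}
where $k\ge1$, $a\in\R$ and $0<\alpha<\frac12$. We prove (Theorem \ref{main}):

\begin{theorem*}
For every $n$ and every $L\in\Ln_n$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $L$ is a local minimum of the energy on its leaf;
\item[$(ii)$] $E(\widetilde L)>E(L)$ for every other operator $\widetilde L$ of the leaf;
\item[$(iii)$] $L=P(\partial)$, where $P$ is a product of blocks.
\end{itemize}
\end{theorem*}

The same holds on the leaves of the $W_n$-algebra proper (Remark \ref{sln}). The monodromies that occur are listed in Corollary \ref{monodromies}. It is worth noting that \eqref{blocks} has the same shape as Tadi\'c's list of the spherical unitary representations of the $p$-adic group $GL_n$ \cite{Td}, with the second kind of block in the role of the complementary series. We make no use of this. We also do not classify the leaves on which the energy is bounded below but has no minimum; there is one already for $n=2$, see \cite{BFP}.

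The vacuum is $S_n(\partial)$, and it describes the rational normal curve. In this case the proof gives more (Theorem \ref{convex}).

\begin{theorem*}
Let $\gamma$ be the lift with Wronskian $1$ of a closed convex curve $\R/2\pi\Z\to\RP^{n-1}$, $n\ge2$. Then
\[
\av{u_2}\le\frac{n(n^2-1)}{24}.
\]
Moreover, for $0<j<n$ and $0<h<2\pi$, the geometric mean over $s$ of
\[
\det\big(\gamma(s),\dots,\gamma^{(j-1)}(s),\gamma(s+h),\dots,\gamma^{(n-j-1)}(s+h)\big)
\]
is at least its value for the rational normal curve. In each inequality, equality holds only if the operator of $\gamma$ is $S_n(\partial)$.
\end{theorem*}

For $n=2$ the second statement proves Conjecture 3 of Tabachnikov \cite{Ta}, in a stronger form (Corollary \ref{tab}).

Our derivation of the Euler-Lagrange equations and of a conserved matrix follows the treatment of conformal geodesics by Magliaro, Mari and Rigoli \cite{MMR}. They show that the Frenet equations of a critical curve close on a few vectors, which lowers the dimension. They then produce a conserved matrix and integrate the curve along its invariant subspaces. Here the conserved matrix of a critical curve is a logarithm of the monodromy, and its invariant subspaces split the curve into curves of lower dimension, one for each block. Since we are after a global inequality, we have to pass from the critical curve to its whole leaf. We show that the energy itself prevents the splitting from degenerating. Within a block, we close the Frenet equations on $n-1$ determinants depending on two points of the curve, and we compare their averages with those of the critical curve by a maximum principle.

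Three ingredients are classical. The closed system is the Toda system, whose link with osculating flags is found in \cite{LS}, \cite{GM}. The additivity of the energy under products is a form of the Miura transformation \cite{KW}. The fact that convexity of closed curves persists under nondegenerate homotopies is known from \cite{Sh}, \cite{An}. We include proofs of everything we use.

Section \ref{sec_leaves} fixes the notation, and Section \ref{sec_EL} deals with the first and second variation. The closed system is derived in Section \ref{sec_toda} and applied to a single block in Section \ref{sec_blocks}. Section \ref{sec_red} contains the reduction of the dimension, and Section \ref{sec_convex} the application to convex curves. One technical proof is left to the Appendix.

\section{Nondegenerate curves and symplectic leaves: a short review}\label{sec_leaves}

A smooth curve $\gamma:\R\to\R^n$ is \textbf{nondegenerate} if its Frenet frame
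\[
\Gamma=(\gamma\,|\,\gamma'\,|\dots|\,\gamma^{(n-1)})
\]
is everywhere invertible. For $M\in GL_n(\R)$, let $\Cu_M$ be the set of nondegenerate curves with \textbf{monodromy} $M$, that is, $\gamma(t+2\pi)=M\gamma(t)$. We give it the topology of locally uniform convergence of all derivatives. The Frenet equations of $\gamma\in\Cu_M$ read
\begin{equation}\label{frenet}
\Gamma'=\Gamma\phi,\qquad
\phi=\begin{pmatrix}
0&&&-u_n\\
1&\ddots&&\vdots\\
&\ddots&0&-u_2\\
&&1&-u_1
\end{pmatrix},
\end{equation}
with periodic $u_j$. Equivalently, the components of $\gamma$ are a basis of the kernel of the operator \eqref{op}. Every $L\in\Ln_n$ arises in this way from a curve, which is unique up to $GL_n(\R)$. With the convention $u_2=0$ for $n=1$, we have
\[
E(L)=\tfrac12\av{\tr\phi^2}.
\]

\begin{definition}
Let $\gamma\in\Cu_M$ be a curve of $L$. The \textbf{leaf} of $L$ is the set of the operators of all curves that can be joined to $\gamma$ by a path in $\Cu_M$.
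\end{definition}

The Wronskian $w=\det\Gamma$ satisfies $w'/w=-u_1$. We call $\gamma$ \textbf{normalized} if $w=1$. For any $\gamma\in\Cu_M$, the curve $\gamma^\circ=|w|^{-1/n}\gamma$ is normalized up to a reflection, and its monodromy is $(\det M)^{-1/n}M$. We denote its operator by $L^\circ$. Note that $\av{u_1}=-\frac1{2\pi}\log\det M$ is constant on each leaf.

\begin{lemma}\label{basic}
\begin{itemize}
\item[$(a)$] $E(AB)=E(A)+E(B)$ for $A\in\Ln_p$, $B\in\Ln_q$.
\item[$(b)$] $E(L)=E(L^\circ)+\frac1{2n}\av{u_1^2}$.
\item[$(c)$] The Wronskian of any number of linearly independent solutions of $Ly=0$ does not vanish identically on any interval.
\end{itemize}
\end{lemma}

\begin{proof}
The first two coefficients of $AB$ are $a_1+b_1$ and $a_2+b_2+a_1b_1+pb_1'$, which gives $(a)$. The operator $L^\circ$ is obtained by replacing $\partial$ with $\partial-u_1/n$. Its first two coefficients are $0$ and $u_2-\frac{n-1}{2n}u_1^2-\frac{n-1}2u_1'$, which gives $(b)$. Finally, functions whose Wronskian vanishes on an interval are linearly dependent on a subinterval. If they solve $Ly=0$, they are then dependent on $\R$.
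\end{proof}

\section{The Euler-Lagrange equations for the energy}\label{sec_EL}

Let $\gamma\in\Cu_M$ and let $x={}^t(x_0,\dots,x_{n-1})$ be smooth and periodic. For small $\eps$, the curve $\gamma_\eps=\gamma+\eps\Gamma x$ belongs to $\Cu_M$. Its Frenet frame is $\Gamma g$, where
\[
g=I+\eps\Xi,\qquad \Xi=(x\,|\,Dx\,|\dots|\,D^{n-1}x),\qquad D=\partial+\phi .
\]
Hence $\phi_\eps=g^{-1}\phi g+g^{-1}g'$, and the operator $L_\eps$ of $\gamma_\eps$ satisfies
\begin{equation}\label{var}
E(L_\eps)=E(L)+\av{\tr(\phi g'g^{-1})}+\tfrac12\av{\tr (g^{-1}g')^2}.
\end{equation}
We call $L$ \textbf{critical} if the first derivative of \eqref{var} at $\eps=0$ vanishes for every $x$. We call it \textbf{stable} if, in addition, the second derivative is always nonnegative. A local minimum on a leaf, for the $C^\infty$ topology of the coefficients, is stable.

\begin{theorem}\label{EL}
An operator is critical if and only if its coefficients are constant. In this case $\omega=\Gamma\phi\Gamma^{-1}$ is a fixed matrix, $\gamma(t)=\exp(t\omega)\gamma(0)$ and $M=\exp(2\pi\omega)$.
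\end{theorem}

\begin{proof}
By \eqref{var}, the first variation is $\av{\tr(\phi\Xi')}=-\av{\tr(\phi'\Xi)}$. Only the last column of $\phi'$ can be nonzero, and it is paired with the last row of $\Xi$. We have $(Dx)_l=x_{l-1}+x_l'-u_{n-l}x_{n-1}$ for $l\geq1$. By induction, the last entry of $D^jx$ is $x_{n-1-j}$ plus a differential expression in the $x_l$ with $l>n-1-j$. The last row of $\Xi$ can therefore be prescribed arbitrarily, and the Euler-Lagrange equation is $\phi'=0$. The rest follows from $(\Gamma\phi\Gamma^{-1})'=\Gamma\phi'\Gamma^{-1}$ and $\Gamma'=\omega\Gamma$.
\end{proof}

Thus a critical operator is $P(\partial)$, where $P$ is the characteristic polynomial of $\omega$. Its energy is $\frac12\sum\lambda^2$, the sum running over the roots of $P$. We write $\mult(\lambda)\ge0$ for the multiplicity of $\lambda\in\C$ as a root.

\begin{theorem}\label{second}
If $P(\partial)$ is stable, then
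\begin{equation}\label{mono}
\mult(\lambda')\ge\mult(\lambda)\qquad\text{whenever }\ \lambda'-\lambda\in i\Z,\quad|\Imm\lambda'|<|\Imm\lambda| .
\end{equation}
\end{theorem}

\begin{proof}
Since $\phi$ is constant, $\av{\tr(\phi\Xi'\Xi)}=-\av{\tr(\phi\Xi\Xi')}$. Expanding \eqref{var}, we find $E(L_\eps)=E(L)+\frac12\eps^2Q+O(\eps^3)$ with
\[
Q=\av{\tr\big(\Xi'\,(\Xi'+[\phi,\Xi])\big)} .
\]
Identify $\C^n$ with the polynomials in $z$ of degree less than $n$, so that $\phi$ is multiplication by $z$ modulo $P$. Let $c(f)$ be the coefficient of $z^{n-1}$ in $f$. For any polynomial $f$, the number $c(f\bmod P)$ is the sum of the residues of $f/P$.

Take $x=e^{imt}X+e^{-imt}\overline X$, where $m\in\Z\setminus\{0\}$, $\deg X<n$, and the bar conjugates the coefficients. Then $\Xi=e^{imt}Z+e^{-imt}\overline Z$, with
\[
Zf=f(z+im)X \bmod P .
\]
From $\phi f=zf-c(f)P$ we get
\[
(imZ+[\phi,Z])f=c(f)\,V,\qquad V=P(z+im)X\bmod P .
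\]
Consequently,
\begin{equation}\label{Q}
Q=2m\,\Imm c(\overline ZV)=2m\,\Imm\sum\operatorname{Res}\frac{V(z-im)\overline X(z)}{P(z)} .
\end{equation}

Suppose that \eqref{mono} fails for $\lambda'=\lambda+im$. Then $m(2\Imm\lambda+m)<0$ and $b=\mult(\lambda')<\mult(\lambda)$, so that $X=P/(z-\lambda)^{b+1}$ is a polynomial. Write
\[
P(z+im)=C(z-\lambda)^b+O\big((z-\lambda)^{b+1}\big),\qquad C\ne0 .
\]
Then $V=CP/(z-\lambda)$, and the function in \eqref{Q} is
\[
\frac{C\,P(z-im)}{(z-im-\lambda)(z-\overline\lambda)^{b+1}} .
\]
Its only pole is $\overline\lambda$. As $P$ is real, $P(z-im)=\overline C(z-\overline\lambda)^b+\dots$, so the residue is $|C|^2/(\overline\lambda-im-\lambda)$. Hence
\[
Q=\frac{2m|C|^2}{2\Imm\lambda+m}<0,
\]
and $P(\partial)$ is not stable.
\end{proof}

\begin{proposition}\label{comb}
A real monic polynomial $P$ satisfying \eqref{mono} is a product of blocks. Two such polynomials coincide if their operators have conjugate monodromies.
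\end{proposition}

\begin{proof}
For a coset $K$ of $i\Z$ in $\C$ and $r\ge1$, let $K_r=\{\lambda\in K:\mult(\lambda)\ge r\}$. The polynomial $P$ is the product of the factors $z-\lambda$, $\lambda\in K_r$, over all $K$ and $r$. By \eqref{mono}, a nonempty $K_r$ consists of consecutive points of $K$. It is thus the zero set of some $S_k(z-a-i\beta)$ with $a,\beta\in\R$. The point of $K$ at height $\beta-\frac{k+1}2$ is not in $K_r$, while the one at height $\beta+\frac{k-1}2$ is. So \eqref{mono} gives $\beta\le\frac12$, and symmetrically $\beta\ge-\frac12$.

If $K=\overline K$, then $K_r=\overline{K_r}$ because $P$ is real. Hence $\beta=0$, and we have a block of the first kind in \eqref{blocks}. Otherwise $2\beta\notin\Z$, and $K_r\cup\overline{K_r}$ gives a block of the second kind.

Each root $\lambda$ contributes to the monodromy one Jordan block, of size $\mult(\lambda)$ and eigenvalue $e^{2\pi\lambda}$. So the monodromy determines, for each $K$, the unordered list of the nonzero values of $\mult$ on $K$. Enumerate $K$ by increasing distance from the real axis. Two points at the same distance are conjugate and have the same multiplicity. By \eqref{mono}, the sequence of multiplicities is nonincreasing, so it is determined by that list.
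\end{proof}

\section{A closed system for the two-point invariants}\label{sec_toda}

In this section $n\ge2$ and $\gamma\in\Cu_M$ is normalized, so that $u_1=0$, $\det M=1$ and $E(L)=-\av{u_2}$. For $0\le j\le n$, set $\rho_j=j(n-j)$ and
\[
\tau_j(s,t)=\det\big(\gamma(s),\dots,\gamma^{(j-1)}(s),\gamma(t),\dots,\gamma^{(n-j-1)}(t)\big).
\]
These functions are invariant under $(s,t)\mapsto(s+2\pi,t+2\pi)$, and
\begin{equation}\label{swap}
\tau_0=\tau_n=1,\qquad\tau_j(s,t)=(-1)^{\rho_j}\tau_{n-j}(t,s).
\end{equation}

Let $y_0,\dots,y_{n-1}$ be the solutions of $Ly=0$ with $y_a^{(b)}(s)=\delta_{ab}$ for $0\le b<n$. Then $\gamma(t)=\sum_a y_a(t)\gamma^{(a)}(s)$, so $\tau_j(s,\cdot)$ is the Wronskian of $y_j,\dots,y_{n-1}$. Since $y_a(s+h)=h^a/a!+O(h^n)$, Taylor's formula gives
\begin{align}
\tau_j(s,s+h)&=c_j\,h^{\rho_j}\big(1+O(h)\big),\label{lead}\\
\tau_{n-1}(s,s+h)&=\frac{h^{n-1}}{(n-1)!}\Big(1-\frac{u_2(s)}{n(n+1)}h^2+O(h^3)\Big).\label{next}
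\end{align}
Here $c_j>0$ is the value at $h=1$ of the Wronskian of $h^j/j!,\dots,h^{n-1}/(n-1)!$. The remainders are uniform in $s$, and along compact families of curves.

\begin{proposition}\label{toda}
For $0<j<n$,
\begin{equation}\label{todaeq}
\tau_j\,\partial_s\partial_t\tau_j-\partial_s\tau_j\,\partial_t\tau_j=\tau_{j-1}\tau_{j+1}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the alternating form, of rank at most two,
\[
[v,v']=\det\big(\gamma(s),\dots,\gamma^{(j-2)}(s),v,\gamma(t),\dots,\gamma^{(n-j-2)}(t),v'\big),
\]
and set $p=\gamma^{(j-1)}(s)$, $q=\gamma^{(n-j-1)}(t)$. The left-hand side of \eqref{todaeq} is $[p,q][p',q']-[p',q][p,q']$. By the Pl\"ucker relation, this equals $[p,p'][q,q']$. The two factors are $(-1)^{n-j-1}\tau_{j+1}$ and $(-1)^{n-j-1}\tau_{j-1}$.
\end{proof}

Suppose now that all the $\tau_j$ are positive for $0<t-s<2\pi$, and define
\[
F_j(h)=\frac1{2\pi}\int_0^{2\pi}\log\tau_j(s,s+h)\,\di s,\qquad 0<h<2\pi .
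\]
The derivative $\partial_s+\partial_t$ of an invariant function has zero mean along $t=s+h$. Therefore $-F_j''$ is the mean of $\partial_s\partial_t\log\tau_j=\tau_{j-1}\tau_{j+1}/\tau_j^2$, and Jensen's inequality gives
\begin{equation}\label{super}
-F_j''\ge\exp\big(F_{j-1}+F_{j+1}-2F_j\big),\qquad F_0=F_n=0 .
\end{equation}
If $L$ has constant coefficients, then $\tau_j$ depends on $t-s$ only and equality holds. By \eqref{next} and \eqref{swap}, the energy can be read off from the behaviour at $h=0$:
\begin{equation}\label{read}
F_j(h)=\log\frac{h^{n-1}}{(n-1)!}+\frac{E(L)}{n(n+1)}h^2+O(h^3)\qquad\text{for }j=1,\ n-1 .
\end{equation}

\begin{proposition}\label{compare}
Let $(F_j)$ satisfy \eqref{super} on $(0,2\pi)$, and let $(G_j)$ satisfy it with equality. Suppose that each $D_j=F_j-G_j$ tends to $0$ as $h\to0$, and that one of the following holds:
\begin{itemize}
\item[$(a)$] each $D_j$ tends to $0$ as $h\to2\pi$;
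\item[$(b)$] all the functions are $C^2$ on $(0,2\pi]$, and $D_j'(2\pi)=0$ for each $j$.
\end{itemize}
Then $D_j\ge0$ for all $j$. If $D_j(h)=0$ for some $0<j<n$ and $0<h<2\pi$, then all the $D_j$ vanish identically.
\end{proposition}

\begin{proof}
With $q_j=\exp(G_{j-1}+G_{j+1}-2G_j)>0$, we have
\begin{equation}\label{diff}
-D_j''\ge q_j\big(\exp(D_{j-1}+D_{j+1}-2D_j)-1\big).
\end{equation}
Suppose that the minimum $\mu$ of $D_j(h)/\rho_j$, over $0<j<n$ and $0\le h\le2\pi$, is negative. Let it be attained at $(j,h)$. Then $h>0$, and $h=2\pi$ is possible only in case $(b)$. In either case $D_j'(h)=0$ and $D_j''(h)\ge0$. On the other hand, at $h$,
\[
D_{j-1}+D_{j+1}-2D_j\ge\mu(\rho_{j-1}+\rho_{j+1}-2\rho_j)=-2\mu>0,
\]
which contradicts \eqref{diff}. So $D_j\ge0$.

Now \eqref{diff} gives $D_j''\le q_j(2D_j-D_{j-1}-D_{j+1})\le2q_jD_j$. By the strong maximum principle, an interior zero of $D_j$ forces $D_j\equiv0$. The first of these two inequalities then gives $D_{j\pm1}\equiv0$, and we conclude by induction.
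\end{proof}

\section{The energy on the leaf of a block}\label{sec_blocks}

\begin{definition}
A normalized curve, with $n\ge2$, is \textbf{of the first kind} if its monodromy is $(-1)^{n-1}I$. It is \textbf{of the second kind} if $\R^n=\C^k$ and its monodromy is multiplication by a number $\zeta$ with $|\zeta|=1$, $\zeta\notin\R$. It is \textbf{positive} if all the $\tau_j$ are positive for $0<t-s<2\pi$ in the first case, and for $0<t-s\le2\pi$ in the second.
\end{definition}

We first describe the $\tau_j$ at $t-s=2\pi$. For a curve of the first kind, \eqref{lead} gives
\begin{equation}\label{dirichlet}
\tau_j(s,s+2\pi-h)=(-1)^{(n-1)(n-j)}\tau_j(s,s-h)=c_jh^{\rho_j}\big(1+O(h)\big),
\end{equation}
because $(n-j)(n-1+j)$ is even. For a curve of the second kind, the boundary values depend on the curve, but we can control the normal derivatives. Set $N=\partial_t-\partial_s$, and let
\[
W=\det{}_{\C}\big(\gamma,\gamma',\dots,\gamma^{(k-1)}\big)
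\]
be the complex Wronskian.

\begin{lemma}\label{neumann}
Let $\gamma$ be a positive curve of the second kind. Then $W$ and $\kappa=\Imm(W'/W)$ never vanish, and along $t=s+2\pi$
\begin{equation}\label{neu}
N\log(\tau_j\tau_{n-j})=0\quad(j\ne k),\qquad N\log\tau_k=2\,\frac{\Ree\zeta}{\Imm\zeta}\,\kappa(s).
\end{equation}
\end{lemma}

\begin{proof}
We have $\tau_j(s,t+2\pi)=T_j^\zeta(s,t)$, where
\[
T_j^\zeta(s,t)=\det\big(\gamma(s),\dots,\gamma^{(j-1)}(s),\zeta\gamma(t),\dots,\zeta\gamma^{(n-j-1)}(t)\big).
\]
We work at $t=s$. Let $j>k$ and $l=n-j$, so that $l\le j-2$. Each of $T_j^\zeta$, $\partial_sT_j^\zeta$, $\partial_tT_j^\zeta$ is a single determinant. It contains the columns $\gamma,\dots,\gamma^{(j-2)}$, and its last $l$ columns are among $\zeta\gamma,\dots,\zeta\gamma^{(l)}$. We may thus replace $\zeta$ with $i\Imm\zeta$. The three quantities are then $(\Imm\zeta)^l$ times expressions that do not contain $\zeta$, and so
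\[
N\log|T_j^\zeta|=N\log|T_j^{\overline\zeta}| .
\]
Multiplication by $\overline\zeta$ has real determinant $1$, whence $T_l^\zeta(s,t)=\pm T_j^{\overline\zeta}(t,s)$. Exchanging $s$ and $t$ changes the sign of $N$. This proves the first identity.

Next, $T_k^\zeta=(\Imm\zeta)^k\Delta$, where
\[
\Delta=\det\big(\gamma,\dots,\gamma^{(k-1)},i\gamma,\dots,i\gamma^{(k-1)}\big)
\]
is a constant multiple of $|W|^2$. Hence $W\ne0$, and $\gamma^{(k)}$ is a complex combination of $\gamma,\dots,\gamma^{(k-1)}$ in which the last coefficient is $W'/W$. Computing in the real basis formed by the columns of $\Delta$, we get
\[
\partial_tT_k^\zeta=(\Imm\zeta)^{k-1}\Imm(\zeta W'/W)\,\Delta,\qquad T_{k+1}^\zeta=\pm(\Imm\zeta)^{k-1}\kappa\,\Delta .
\]
The second formula shows that $\kappa\ne0$. The first gives
\[
\partial_t\log T_k^\zeta=\Ree\frac{W'}W+\frac{\Ree\zeta}{\Imm\zeta}\,\kappa .
\]
Since $(\partial_s+\partial_t)\log T_k^\zeta=2\Ree(W'/W)$, the second identity follows.
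\end{proof}

As $W(t+2\pi)=\zeta^kW(t)$, we also have
\begin{equation}\label{winding}
\exp\big(2\pi i\av{\kappa}\big)=\zeta^k .
\end{equation}
The next result is proved in the Appendix.

\begin{proposition}\label{persist}
Let $\gamma_r$, $r\in[0,1]$, be a path of normalized curves, either all of the first kind or all of the second kind; in the latter case $\zeta$ may depend on $r$. If $\gamma_0$ is positive, then so is every $\gamma_r$.
\end{proposition}

We now turn to the curves of the blocks with $a=0$. The normalized curve of $S_n(\partial)$ is of the first kind. The kernel of $S_n(\partial)$ contains $\sin^{n-1}((t-s)/2)$, so $\tau_{n-1}(s,s+h)=(2\sin\frac h2)^{n-1}/(n-1)!$. Using \eqref{todaeq} and \eqref{lead}, we obtain by descending induction
\begin{equation}\label{model}
\tau_j(s,s+h)=c_j\big(2\sin\tfrac h2\big)^{\rho_j},\qquad 0<h<2\pi .
\end{equation}
Hence this curve is positive.

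The normalized curve of $P_\alpha(\partial)$, where $P_\alpha=S_k(z-i\alpha)S_k(z+i\alpha)$ and $0<\alpha<\frac12$, is
\[
\gamma^\alpha(t)=C_\alpha\Big(e^{i(j-\frac{k+1}2+\alpha)t}\Big)_{j=1,\dots,k}\in\C^k,
\]
for a suitable orientation of $\C^k$ and a constant $C_\alpha>0$ depending continuously on $\alpha$. It is of the second kind, with $\zeta=(-1)^{k-1}e^{2\pi i\alpha}$. For $\alpha=\frac14$ we have $P_\alpha(z)=2^{-n}S_n(2z)$, and \eqref{model} gives $\tau_j=c_j(4\sin\frac h4)^{\rho_j}$ for $0<h<4\pi$. So $\gamma^{1/4}$ is positive and, by Proposition \ref{persist}, so is every $\gamma^\alpha$.

\begin{proposition}\label{first}
For every positive curve of the first kind,
\[
F_j(h)\ge\log\Big(c_j\big(2\sin\tfrac h2\big)^{\rho_j}\Big)\qquad\text{and}\qquad E(L)\ge E(S_n(\partial))=-\frac{n(n^2-1)}{24}.
\]
\end{proposition}

\begin{proof}
Let $G_j$ be the logarithm of \eqref{model}. By \eqref{lead} and \eqref{dirichlet}, case $(a)$ of Proposition \ref{compare} applies and gives $F_j\ge G_j$. The inequality for the energy follows from \eqref{read}.
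\end{proof}

\begin{theorem}\label{oneblock}
If $P$ is a block, then $P(\partial)$ minimizes the energy on its leaf.
\end{theorem}

\begin{proof}
On a leaf $\av{u_1}$ is constant, and $\av{u_1^2}\ge\av{u_1}^2$, with equality for $P(\partial)$. Normalization takes the leaf of $P(\partial)$ into that of the same block with $a=0$. By Lemma \ref{basic}$(b)$, we may therefore assume that $a=0$, and consider only curves joined to the curve of $P(\partial)$ by a path of normalized curves in $\Cu_M$. If $n=1$ there is nothing left to prove. If $n\ge2$, all the curves of such a path are positive by Proposition \ref{persist}. For $P=S_n$ we conclude by Proposition \ref{first}.

Let $P=P_\alpha$, let $\gamma$ be the endpoint of the path, and let $F_j$ and $G_j$ be the averages for $\gamma$ and for $\gamma^\alpha$. Since $\gamma^\alpha(-t)$ is the complex conjugate of $\gamma^\alpha(t)$, the invariants of $\gamma^\alpha$ satisfy $|\tau_j(0,h)|=|\tau_j(0,-h)|$. Together with \eqref{swap}, this gives $G_j=G_{n-j}$. Set
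\[
H_j=\tfrac12(F_j+F_{n-j}).
\]
By convexity of the exponential, $(H_j)$ satisfies \eqref{super}. Moreover, $H_j'(2\pi)$ is the mean of $\frac14N\log(\tau_j\tau_{n-j})$ along $t=s+2\pi$. By \eqref{neu},
\[
H_j'(2\pi)=0\quad(j\ne k),\qquad H_k'(2\pi)=\frac{\Ree\zeta}{\Imm\zeta}\av{\kappa}.
\]
The number $\av{\kappa}$ varies continuously along the path, so it is constant by \eqref{winding}. Thus $H_j'(2\pi)=G_j'(2\pi)$ for every $j$. Case $(b)$ of Proposition \ref{compare} gives $H_1\ge G_1$, and \eqref{read} yields $E(L)\ge E(P(\partial))$.
\end{proof}

\section{Reduction of the dimension}\label{sec_red}

A factorization of $P$ gives an invariant subspace of the conserved matrix $\omega$, hence of the monodromy. We show that this subspace splits every curve of the leaf.

\begin{theorem}\label{reduction}
Let $A\in\Ln_p$ minimize the energy on its leaf, and let $B\in\Ln_q$ be the operator of a block. Then every operator in the leaf of $AB$ is a product $\widetilde A\widetilde B$, with $\widetilde A$ in the leaf of $A$ and $\widetilde B$ in the leaf of $B$. In particular, $AB$ minimizes the energy on its leaf.
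\end{theorem}

\begin{proof}
Choose a curve $\gamma_0=(\beta_0,\eta_0)\in\R^q\times\R^p$ of $AB$ such that the components of $\beta_0$ are a basis of $\ker B$. Its monodromy has the form
\[
M=\begin{pmatrix}M'&0\\ *&M''\end{pmatrix}.
\]
Let $\gamma_r=(\beta_r,\eta_r)$, $r\in[0,1]$, be a path in $\Cu_M$, with operators $L_r$. Then $\beta_r(t+2\pi)=M'\beta_r(t)$. Let $w_r$ be the Wronskian of $\beta_r$. The set of those $r$ for which $w_r$ has no zeros is open and contains $0$.

For such an $r$ we have $\beta_r\in\Cu_{M'}$; let $B_r$ be its operator. The remainder of the right division of $L_r$ by $B_r$ has order less than $q$ and annihilates $\beta_r$, so it is zero. Hence $L_r=A_rB_r$ with $A_r\in\Ln_p$. The components of $B_r\eta_r$ are linearly independent and lie in $\ker A_r$. Thus $B_r\eta_r\in\Cu_{M''}$ is a curve of $A_r$, and it depends continuously on $r$.

Suppose that $w_r$ has no zeros for all $r<r_*$, where $0<r_*\le1$. For these $r$, the operators $A_r$, $B_r$, $B_r^\circ$ lie in the leaves of $A$, $B$, $B^\circ$ respectively. Lemma \ref{basic} and Theorem \ref{oneblock} give
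\begin{align*}
E(L_r)&=E(A_r)+E(B_r^\circ)+\frac1{2q}\av{(w_r'/w_r)^2}\\
&\ge E(A)+E(B^\circ)+\frac1{2q}\av{(w_r'/w_r)^2}.
\end{align*}
The left-hand side is bounded for $r\in[0,1]$. By the Cauchy-Schwarz inequality, the oscillation of $\log|w_r|$ on $[0,2\pi]$ is then at most a constant $K$, independent of $r<r_*$. In the limit,
\[
\min_{[0,2\pi]}|w_{r_*}|\ge e^{-K}\max_{[0,2\pi]}|w_{r_*}|,
\]
and the right-hand side is positive by Lemma \ref{basic}$(c)$. So $w_{r_*}$ has no zeros either.

It follows that the factorization holds along the whole path. Finally,
\[
E(L_1)=E(A_1)+E(B_1)\ge E(A)+E(B)=E(AB). \qedhere
\]
\end{proof}

\begin{theorem}\label{main}
For $L\in\Ln_n$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $L$ is a local minimum of the energy on its leaf;
\item[$(i')$] $L$ is stable;
\item[$(ii)$] $E(\widetilde L)>E(L)$ for every other operator $\widetilde L$ of the leaf;
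\item[$(iii)$] $L=P(\partial)$, where $P$ is a product of blocks.
\end{itemize}
\end{theorem}

\begin{proof}
The implications $(ii)\Rightarrow(i)\Rightarrow(i')$ are clear. The implication $(i')\Rightarrow(iii)$ follows from Theorems \ref{EL} and \ref{second} and Proposition \ref{comb}.

Assume $(iii)$. By Theorems \ref{oneblock} and \ref{reduction}, and induction on the number of blocks, $L$ minimizes the energy on its leaf. Let $\widetilde L$ be in the leaf, with $E(\widetilde L)=E(L)$. Both operators are minima, hence stable, so they have constant coefficients and satisfy \eqref{mono}. Their monodromies are conjugate, and Proposition \ref{comb} gives $\widetilde L=L$.
\end{proof}

\begin{remark}\label{sln}
The leaves of the $W_n$-algebra are defined in the same way, using only normalized curves. By Lemma \ref{basic}$(b)$, normalization does not increase the energy. So an operator with $u_1=0$ is a local, or a strict global, minimum on its $W_n$-leaf if and only if it is so on its leaf in $\Ln_n$. Theorem \ref{main} therefore holds for the $W_n$-algebra as well, the roots of $P$ now having sum zero.
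\end{remark}

\begin{corollary}\label{monodromies}
Let $M\in GL_n(\R)$. For each eigenvalue of $M$, list the sizes of its Jordan blocks as $p_1\ge p_2\ge\dots$, completed with zeros. Among the leaves with monodromy conjugate to $M$, at most one carries a minimum of the energy. There is one if and only if
\begin{itemize}
\item[-] $p_2=p_3$, $p_4=p_5,\dots$ for each positive eigenvalue;
\item[-] $p_1=p_2$, $p_3=p_4,\dots$ for each negative eigenvalue.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorems \ref{main} and \ref{second} and Proposition \ref{comb}, the minima correspond to the real polynomials satisfying \eqref{mono}. For such a polynomial, $p_1,p_2,\dots$ are the multiplicities of the numbers $\frac1{2\pi}\log\mu$, where $\mu$ is the eigenvalue, taken in order of increasing distance from the real axis. Their imaginary parts are $0,\pm1,\pm2,\dots$ if $\mu>0$, and $\pm\frac12,\pm\frac32,\dots$ if $\mu<0$. So this assignment defines a real polynomial exactly under the stated conditions. For $\mu\notin\R$ no condition arises, because $\mu$ and $\overline\mu$ have the same Jordan blocks.
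\end{proof}

\section{Closed convex curves}\label{sec_convex}

A nondegenerate curve $\R/2\pi\Z\to\RP^{n-1}$ is \textbf{convex} if it meets every hyperplane at most $n-1$ times, counted with multiplicity. Up to a reflection, it has a normalized lift $\gamma$, and $\gamma(t+2\pi)=\pm\gamma(t)$.

\begin{theorem}\label{convex}
For a closed convex curve in $\RP^{n-1}$, $n\ge2$, and for $0<j<n$, $0<h<2\pi$,
\[
\av{u_2}\le\frac{n(n^2-1)}{24},\qquad
\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log\tau_j(s,s+h)\,\di s\Big)\ge c_j\big(2\sin\tfrac h2\big)^{j(n-j)}.
\]
Equality holds in the first inequality, or in the second for one pair $(j,h)$, if and only if $L=S_n(\partial)$.
\end{theorem}

\begin{proof}
If $\tau_j(s,t)=0$ with $0<t-s<2\pi$, some hyperplane meets the curve with multiplicity at least $j$ at $s$ and at least $n-j$ at $t$. This is excluded by convexity, so $\tau_j>0$ there by \eqref{lead}. Applying \eqref{lead} to $\tau_{n-1}(s,s+2\pi-h)=\pm\tau_{n-1}(s,s-h)$, we see that the monodromy is $(-1)^{n-1}I$. Thus $\gamma$ is a positive curve of the first kind, and both inequalities follow from Proposition \ref{first}.

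Suppose that equality holds in the first. By Propositions \ref{persist} and \ref{first} and Lemma \ref{basic}$(b)$, $L$ is a minimum on its leaf. Its monodromy is that of $S_n(\partial)$, so $L=S_n(\partial)$ by Theorem \ref{main} and Corollary \ref{monodromies}. If equality holds in the second for one pair $(j,h)$, then it holds for all pairs by Proposition \ref{compare}. By \eqref{read}, it then holds in the first. The converse is \eqref{model}.
\end{proof}

For $n=2$, the first inequality is Schwartz's Average Lemma. The second gives the following result, whose case $g(x)=x$ is Conjecture 3 of \cite{Ta}.

\begin{corollary}\label{tab}
Let $\gamma:\R/2\pi\Z\to\R^2$ be a smooth simple closed curve with $\det(\gamma,\gamma')=1$ and $\gamma(t+\pi)=-\gamma(t)$. Let $g:(0,\infty)\to\R$ be such that $y\mapsto g(e^y)$ is convex and strictly increasing. Then, for $0<h<\pi$,
\[
\frac1{2\pi}\int_0^{2\pi}g\big(\det(\gamma(t),\gamma(t+h))\big)\,\di t\ge g(\sin h),
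\]
with equality only if $\gamma$ is an ellipse centred at the origin.
\end{corollary}

\begin{proof}
The curve $\sqrt2\,\gamma(t/2)$ is the normalized lift of a convex curve in $\RP^1$. By Theorem \ref{convex}, the mean of $\log\det(\gamma(t),\gamma(t+h))$ is at least $\log\sin h$, with equality only if $\gamma''=-\gamma$. The claim follows from Jensen's inequality.
\end{proof}

\section{Appendix}

We prove Proposition \ref{persist}, using the notation of Sections \ref{sec_toda} and \ref{sec_blocks}.

\begin{proof}
By \eqref{lead}, the $\tau_j$ are positive for small $t-s>0$, uniformly in $r$. For curves of the first kind, \eqref{dirichlet} gives the same for small $2\pi-(t-s)>0$. What remains of the strip is compact modulo periodicity, so the set of those $r$ for which $\gamma_r$ is positive is open. Assume that $\gamma_r$ is positive for all $r<r_*$, where $0<r_*\le1$. We must show that $\gamma_{r_*}$ is positive. By continuity, its invariants are nonnegative for $0<t-s\le2\pi$.

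\emph{Interior points.} Let $0<j<n$ and $0<t_0-s_0<2\pi$. Take $s_1>s_0$ and $t_1>t_0$ so close to $s_0$ and $t_0$ that the rectangle $[s_0,s_1]\times[t_0,t_1]$ lies in the open strip. For $r<r_*$, \eqref{todaeq} gives $\partial_s\partial_t\log\tau_j>0$. Integrating over the rectangle,
\[
\tau_j(s_0,t_0)\,\tau_j(s_1,t_1)\ge\tau_j(s_0,t_1)\,\tau_j(s_1,t_0).
\]
This inequality passes to the limit $r=r_*$. There $\tau_j(s_0,\cdot)$ and $\pm\tau_j(\cdot,t_0)$ are Wronskians of linearly independent solutions. By Lemma \ref{basic}$(c)$, we can choose $s_1$ and $t_1$ so that the right-hand side is positive. Hence $\tau_j(s_0,t_0)>0$. This completes the proof for curves of the first kind.

\emph{Boundary points, for curves of the second kind.} For $r<r_*$ set $\Pi=\tau_j\tau_{n-j}$ and $f=\log\Pi$, so that $\partial_s\partial_tf>0$. Fix $s_0$, let $s_1=s_0+\pi$, and integrate over the triangle
\[
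s_0\le s\le s_1,\qquad s_0+2\pi\le t\le s+2\pi .
\]
Writing $2\partial_s=(\partial_s+\partial_t)-N$ on the side $t=s+2\pi$, we get
\begin{multline}\label{triangle}
f(s_0,s_0+2\pi)+f(s_1,s_1+2\pi)-2f(s_1,s_0+2\pi)\\
\ge\int_{s_0}^{s_1}(Nf)(s,s+2\pi)\,\di s .
\end{multline}
By Lemma \ref{neumann}, the integrand is $0$ if $j\ne k$, and $4\kappa\Ree\zeta/\Imm\zeta$ if $j=k$. Since $\kappa$ does not change sign, the integral is bounded in absolute value by
\[
8\pi\,|\av{\kappa}|\,\frac{|\Ree\zeta|}{|\Imm\zeta|}.
\]
The last factor is bounded for $r\in[0,1]$. By \eqref{winding}, $2\pi\av{\kappa}$ is a continuous argument of $\zeta^k$ on $[0,r_*)$. As $\zeta$ is continuous on $[0,1]$, this argument is bounded as well. Thus \eqref{triangle} gives a constant $K$, independent of $r<r_*$, such that
\[
\Pi(s_0,s_0+2\pi)\,\Pi(s_1,s_1+2\pi)\ge e^{-K}\,\Pi(s_1,s_0+2\pi)^2 .
\]
Let $r\to r_*$. The point $(s_1,s_0+2\pi)$ is interior, so the right-hand side has a positive limit. Hence $\tau_j(s_0,s_0+2\pi)>0$ for $r=r_*$, and $\gamma_{r_*}$ is positive.
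\end{proof}

\end{document}
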